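\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Dillon's APN Permutation over Every Binary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

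\begin{abstract}
Up to CCZ-equivalence, the only known almost perfect nonlinear (APN) permutation in even dimension is Dillon's permutation of $\F_2^6$. Its known generalizations keep the ground field, raise the dimension, and lose the optimal differential uniformity. We show that optimality survives when the ground field grows instead. Let $q=2^s$. A quadratic map over $\Fq$ has differential uniformity at least $q$, with equality exactly when all its vanishing flats lie in $\Fq$-lines. For $q=2$ this is the APN property. For every $q\ge4$, we give an explicit permutation of $\Fq^6$ that is CCZ-equivalent to such an optimal map, and we prove that there are more than $(q-1)^3/(6s)$ pairwise CCZ-inequivalent ones. None exists in dimension two or four. In particular, for every $s$ there is a permutation of $\F_2^n$ with two-valued differential spectrum $\{0,2^s\}$ and $n/s$ even. The proofs rest on determining the partial quadruple systems of butterflies over a cubic extension, which are governed by a single quadratic equation.
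\end{abstract}

\section{Introduction}

This paper places the APN permutation in dimension six in an infinite family of optimal permutations, by studying vanishing flats.

We begin with the terminology. Let $V$ be a vector space of dimension $n$ over $\F_2$, and let $F:V\to V$. For $a\ne0$, let $\delta_F(a,b)$ be the number of solutions of $F(x+a)+F(x)=b$. The largest of these numbers is the \emph{differential uniformity} $\delta_F$, and $F$ is \emph{almost perfect nonlinear} (APN) if $\delta_F=2$. If the numbers $\delta_F(a,b)$ take only the values $0$ and $2^s$, then $F$ has the \emph{two-valued differential spectrum} $\{0,2^s\}$. Two functions are \emph{CCZ-equivalent} if an affine permutation of $V\times V$ maps one graph onto the other. Following Li, Meidl, Polujan, Pott, Riera and St\u anic\u a~\cite{LMPPRS}, a \emph{vanishing flat} of $F$ is a two-dimensional affine $\F_2$-subspace on which the values of $F$ sum to zero. The set $\VB_{n,F}$ of these flats is the block set of the \emph{partial quadruple system} of $F$. It is empty exactly when $F$ is APN.

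One motivation for this notion was the scarcity of APN permutations in even dimension. There are none for $n=2,4$~\cite{H}. Browning, Dillon, McQuistan and Wolfe~\cite{BDMW} found one for $n=6$ in the CCZ-class of a quadratic function, the Kim mapping. Whether any exists for even $n\ge8$ is the \emph{big APN problem}; see~\cite{Be} for a recent account. Perrin, Udovenko and Biryukov~\cite{PUB} described Dillon's permutation as a \emph{butterfly}. This structure extends to all $n\equiv2\pmod4$~\cite{PUB,CDP,FFW}, but it is never APN for $n>6$~\cite{CPT}. G\"olo\u glu~\cite{G} proved that the Kim mapping is the only APN function, apart from Gold functions, among the biprojective functions whose two coordinates have the same degree. In these settings, Dillon's permutation is sporadic.

There is another way to generalize an APN function. The cube function on $\F_{2^m}$ is the case $q=2$ of the map $x^{q+1}$ on $\F_{q^m}$, where $q=2^s$. This map is quadratic over $\Fq$, and its differential uniformity $q$ is the least possible for such a map. We call quadratic maps with this property \emph{$\Fq$-APN}. The parity of the dimension matters for every $q$, since $x^{q+1}$ is a permutation only for odd $m=n/s$. The Kasami permutations with spectrum $\{0,2^s\}$ also have $n/s$ odd~\cite{BCC}. As far as we know, Dillon's class has been the only known source of permutations with spectrum $\{0,2^s\}$ and $n/s$ even. Our main result is the following.

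\begin{theorem}\label{thm-main}
Let $q=2^s$ with $s\ge1$.
\begin{itemize}
\item[$(1)$] Some permutation of $\Fq^6$ is CCZ-equivalent to an $\Fq$-APN map. Its differential spectrum is $\{0,q\}$.
\item[$(2)$] There are more than $(q-1)^3/(6s)$ pairwise CCZ-inequivalent permutations of this kind.
\item[$(3)$] No permutation of $\Fq^2$ or $\Fq^4$ is CCZ-equivalent to an $\Fq$-APN map.
\end{itemize}
\end{theorem}

The case $q=2$ is known from \cite{BDMW,H}, and the theorem does not settle the big APN problem. It shows that Dillon's example belongs to a phenomenon present over every binary field, with at least about $2^{n/2}/n$ classes for $n=6s$. For $q=4$, it gives permutations of $\F_2^{12}$ with differential spectrum $\{0,4\}$.

Section~\ref{sec2} counts the vanishing flats of quadratic maps over $\Fq$ and proves Part~(3). Section~\ref{sec3} determines the partial quadruple systems of a two-parameter family in dimension six. Section~\ref{sec4} shows that its $\Fq$-APN members are CCZ-equivalent to permutations, which proves Part~(1). Section~\ref{sec5} applies the partial quadruple systems to the equivalence problem and proves Part~(2). Section~\ref{sec6} lists open questions.

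\section{Vanishing flats of quadratic maps over $\Fq$}\label{sec2}

Throughout, $q=2^s$ and $K=\Fq$, and $\tr:K\to\F_2$ is the absolute trace. Let $V=K^m$ and $n=sm$. A map $F:V\to V$ is \emph{quadratic over $K$} if its coordinates are quadratic forms over $K$. Its \emph{polar map}
\[
B_F(a,b)=F(a+b)+F(a)+F(b)
\]
is $K$-bilinear and alternating. A two-dimensional $K$-subspace on which $B_F$ vanishes is called a \emph{vanishing plane}.

\begin{definition}
A map that is quadratic over $\Fq$ is \emph{$\Fq$-APN} if it has no vanishing plane.
\end{definition}

\begin{proposition}\label{prop-count}
Let $F$ be quadratic over $K$, with $\nu$ vanishing planes. The vanishing flats of $F$ are the two-dimensional affine $\F_2$-subspaces that lie in an affine $K$-line or in a coset of a vanishing plane, and
\[
|\VB_{n,F}|=\frac{2^n}{24}\Bigl((2^n-1)(q-2)+\nu(q^2-1)(q^2-q)\Bigr).
\]
If $\nu=0$, then $F$ has differential spectrum $\{0,q\}$. Otherwise $\delta_F\ge q^2$.
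\end{proposition}

\begin{proof}
The sum of $F$ over $\{x,x+a,x+b,x+a+b\}$ is $B_F(a,b)$. It vanishes exactly when $a,b$ are dependent over $K$ or form a basis of a vanishing plane. Among the $\F_2$-independent pairs $(a,b)$, there are $(2^n-1)(q-2)$ of the first kind and $\nu(q^2-1)(q^2-q)$ of the second. Each flat arises from $24$ triples $(x,a,b)$. Finally, every nonzero value $\delta_F(a,b)$ equals the size of the kernel of $B_F(a,\cdot)$, which is a $K$-subspace containing $a$.
\end{proof}

Thus the $\Fq$-APN maps minimize both the differential uniformity and the number of vanishing flats among quadratic maps over $\Fq$. Both quantities are CCZ-invariants, as is the differential spectrum.

We next exclude small dimensions, using a known necessary condition on non-bent components \cite{BDMW,GL}. The components of $F$ are the Boolean functions $\tr\circ\,\omega\circ F$, where $\omega$ is a $K$-linear functional on $V$. Such a component is bent exactly when the form $\omega\circ B_F$ is nondegenerate.

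\begin{proposition}\label{prop-small}
If $m\in\{2,4\}$, then no $\Fq$-APN map on $K^m$ is CCZ-equivalent to a permutation.
\end{proposition}

\begin{proof}
Suppose that $F$ is a counterexample. Then there is an invertible block matrix $(A_{ij})_{i,j=1,2}$ over $\F_2$ for which both maps $x\mapsto A_{i1}x+A_{i2}F(x)$ are permutations. A bent function plus a linear function is never balanced. Hence the $\F_2$-linear functionals that factor through $A_{i2}$ form a space $U_i$ giving only non-bent components of $F$. Since $\ker A_{12}\cap\ker A_{22}=0$, the space $U_1+U_2$ contains all $q^m$ functionals. We regard $U_1$ and $U_2$ as $\F_2$-spaces of functionals $\omega$.

If $m=2$, then $B_F(a,b)=\det(a,b)w$ with $w\ne0$. Both $U_i$ lie in the proper subspace $\omega(w)=0$, a contradiction.

Let $m=4$, and let $Z$ be the kernel of the linear map $\bigwedge^2V\to V$ induced by $B_F$. The Klein quadratic form on $\bigwedge^2V$ is hyperbolic, and its singular vectors are the decomposable ones. It is therefore anisotropic on $Z$. So $Z$ is an elliptic space of dimension two, and $Z^\perp$ is an elliptic space of dimension four. The Klein pairing identifies the forms $\omega\circ B_F$ bijectively with the vectors of $Z^\perp$, and degenerate forms correspond to singular vectors. An additive group of singular vectors spans a totally singular $K$-subspace, and in $Z^\perp$ such a subspace has dimension at most one. Hence $|U_i|\le q$, again a contradiction.
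\end{proof}

\section{Partial quadruple systems of butterflies over a cubic extension}\label{sec3}

From now on, $L=\F_{q^3}$, $V=L^2$ and $n=6s$. For $u\in L$, put
\[
\Tr(u)=u+u^q+u^{q^2},\qquad S(u)=\Tr(u^{q+1}),
\]
and let $L_0=\ker\Tr=\{t+t^q\mid t\in L\}$. We have $\Tr(1)=1$ and
\begin{equation}\label{eqn-S}
S(u+v)=S(u)+S(v)+\Tr(u)\Tr(v)+\Tr(uv).
\end{equation}
For $u\ne0$, we also have $S(u)=u^{q^2+q+1}\Tr(1/u)$. Since $\gcd(q+1,q^3-1)=1$, the map $u\mapsto u^{q+1}$ permutes $L$.

For $\al,\be\in L$, define $F_{\al,\be}=(f,g):V\to V$ by
\begin{equation}\label{eqn-F}
\begin{aligned}
f(x,y)&=xy^q+x^qy+y^{q+1}=x^{q+1}+(x+y)^{q+1},\\
g(x,y)&=\al x^{q+1}+xy^q+\be y^{q+1}.
\end{aligned}
\end{equation}
This map is quadratic over $K$, and $F_{\al,\be}(\la v)=\la^{q+1}F_{\al,\be}(v)$ for $\la\in L$. So $L^*$ acts on its vanishing planes. The scalars that preserve a plane form, together with zero, a subfield over which the plane is a vector space. This subfield must be $K$, so every orbit has length $q^2+q+1$.

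\begin{theorem}\label{thm-PQS}
Let $H(X,Y)=h_2X^2+h_1XY+h_0Y^2\in K[X,Y]$, where
\begin{align*}
h_2&=S(\al),\\
h_1&=\Tr(\al)\Tr(\be)+\Tr(\al\be)+\Tr(\al)+1,\\
h_0&=S(\be)+\Tr(\be)+1.
\end{align*}
The $L^*$-orbits of vanishing planes of $F_{\al,\be}$ correspond bijectively to the zeros of $H$ on the projective line $\PG(1,K)$. They have the following representatives.
\begin{itemize}
\item[$(1)$] For a zero $(k:1)$, put $u=\al k+\be$ and take
\[
\bigl\{\bigl(uy+(u+u^{q^2}+1)y^q,\;y\bigr)\mid y\in L_0\bigr\}.
\]
\item[$(2)$] For the zero $(1:0)$, take $L_0\times\{0\}$ if $\al=0$. Otherwise take the $K$-span of $(1,0)$ and $(b,1)$, where $b+b^q=1/\al$.
\end{itemize}
In particular, $F_{\al,\be}$ is $\Fq$-APN if and only if $h_1\ne0$ and $\tr(h_0h_2/h_1^2)=1$.
\end{theorem}

\begin{proof}
Let $P$ be a two-dimensional $K$-subspace of $V$ with basis $v_1,v_2$. For $K$-linear maps $\xi,\eta:P\to L$, write
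\[
[\xi,\eta]=\xi(v_1)\eta(v_2)+\xi(v_2)\eta(v_1).
\]
This bracket is $L$-bilinear and alternating. Moreover, $[\xi,\xi^q]\ne0$ if and only if $\xi$ is injective. Regard the coordinates $x,y$ as maps on $P$. Then $P$ is a vanishing plane if and only if
\begin{align}
[x,y^q]+[y,x^q]+[y,y^q]&=0,\label{eqn-first}\\
\al[x,x^q]+[x,y^q]+\be[y,y^q]&=0.\label{eqn-second}
\end{align}
The group $L^*/K^*$ acts regularly on the one-dimensional $K$-subspaces of $L$. Because $[L:K]=3$, it also acts regularly on the two-dimensional ones. We distinguish three cases by the dimension of $y(P)$.

Suppose first that $\dim y(P)=2$. Exactly one plane in the orbit has $y(P)=L_0$. On this plane $\Delta=[y,y^q]\ne0$, so $y$ and $y^q$ form an $L$-basis of the space of $K$-linear maps $P\to L$. Hence $x=uy+wy^q$ for unique $u,w\in L$, and every pair $(u,w)$ defines such a plane. Since $y^{q^2}=y+y^q$, we get $x^q=w^qy+(u+w)^qy^q$. Therefore
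\[
[x,y^q]=u\Delta,\qquad [y,x^q]=(u+w)^q\Delta,\qquad
[x,x^q]=\bigl(u(u+w)^q+w^{q+1}\bigr)\Delta.
\]
Equation~\eqref{eqn-first} says that $(u+w)^q=u+1$, that is, $w=u+u^{q^2}+1$. With this value of $w$,
\[
\frac{[x,x^q]}{\Delta}=u(u+1)+(u+u^{q^2}+1)(u+u^q+1)=S(u)+\Tr(u)+1.
\]
The essential point is that this element lies in $K$. Call it $k$. Equation~\eqref{eqn-second} now reads $u=\al k+\be$. So the orbits in this case correspond to the solutions $k\in K$ of
\begin{equation}\label{eqn-k}
k=S(\al k+\be)+\Tr(\al k+\be)+1.
\end{equation}
By \eqref{eqn-S}, this is the equation $H(k,1)=0$.

Suppose next that $\dim y(P)=1$. Exactly one plane in the orbit has $y(P)=K$, and it has a basis $(a,0),(b,1)$. Equation~\eqref{eqn-first} gives $a=a^q$, so we may take $a=1$. Equation~\eqref{eqn-second} becomes $\al(b+b^q)=1$. It is solvable exactly when $\al\ne0$ and $\Tr(1/\al)=0$. In that case $b$ is unique modulo $K$, and there is one orbit.

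Finally, suppose that $y(P)=0$. These planes form one orbit and satisfy \eqref{eqn-first}. They satisfy \eqref{eqn-second} exactly when $\al=0$.

The last two cases together contribute one orbit if $H(1,0)=S(\al)=0$, and none otherwise. The final assertion is the usual criterion for a binary quadratic form over $K$ to have no zero.
\end{proof}

Together with Proposition~\ref{prop-count}, this describes the whole partial quadruple system.

\begin{corollary}\label{cor-number}
If $H$ has $z$ zeros on $\PG(1,K)$, then $z\in\{0,1,2,q+1\}$ and
\[
|\VB_{n,F_{\al,\be}}|=\frac{q^6}{24}\Bigl((q^6-1)(q-2)+zq(q^2-1)(q^3-1)\Bigr).
\]
\end{corollary}

For large $q$, at least about half of all parameters give $z=0$.

\begin{corollary}\label{cor-half}
The map $F_{\al,\be}$ is $\Fq$-APN for at least $\frac12q^2(q-1)^3(q+1)$ pairs $(\al,\be)$.
\end{corollary}

\begin{proof}
There are $q^3-q^2$ elements $\al\ne0$ with $\Tr(1/\al)\ne0$, and they include all of $K^*$. So $(q-1)(q^2-1)$ elements $\al\notin K$ have $h_2\ne0$. Fix one of them. Then
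\[
h_1=\Tr\bigl((\al+\Tr(\al))\be\bigr)+\Tr(\al)+1
\]
is a nonconstant $K$-affine function of $\be$. It vanishes for $q^2$ values of $\be$, and for each of these \eqref{eqn-k} has exactly one solution. For each of the other $q^3-q^2$ values, it has zero or two solutions. The total number of solutions $(k,\be)$ is $q^3$, because $u=\al k+\be$ is arbitrary and determines both $k$ and $\be$. Hence exactly $(q^3-q^2)/2$ values of $\be$ give no solution.
\end{proof}

\begin{remark}
A closed butterfly with exponent $q+1$ is a map $(R(x,y),R(y,x))$, where $R(x,y)=(x+ay)^{q+1}+by^{q+1}$ with $a,b\in L^*$ \cite{PUB,CDP}. A linear change of variables turns its first coordinate into $f$. Adding a multiple of $f$ removes the term $x^qy$ from the second coordinate. If the term $xy^q$ disappears too, then $K^2$ is a vanishing plane. Otherwise, scaling gives some $F_{\al,\be}$. Thus Theorem~\ref{thm-PQS} decides the $\Fq$-APN property for every such butterfly over $L$.
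\end{remark}

\section{Permutations in the CCZ-class}\label{sec4}

\subsection{The pencil of an $\Fq$-APN map}

By a \emph{form} we now mean a map
\[
\phi(x,y)=ax^{q+1}+bxy^q+cx^qy+dy^{q+1},\qquad a,b,c,d\in L.
\]
Two forms are \emph{equivalent} if they differ by an invertible $L$-linear change of variables. Since $\phi(\la v)=\la^{q+1}\phi(v)$, a form is equivalent to each of its nonzero multiples. Let $B_\phi$ be the polar map of $\phi$. We define $\Rad(\phi)$ as the set of points $Lv\in\PG(1,L)$ such that $\Tr(\la B_\phi(v,\cdot))=0$ for some $\la\in L^*$. This condition does not depend on the representative $v$.

Normal forms of such maps are well studied; see for instance \cite[Section~3]{G}. We prove the version that we need.

\begin{lemma}\label{lem-forms}
A nonzero form $\phi$ with $\Rad(\phi)\ne\emptyset$ is equivalent to one of
\[
y^{q+1},\qquad xy^q+x^qy,\qquad f.
\]
For the first of these, the radical of $\Tr\circ B_\phi$ is $L\times K$. For the other two it is $K^2$, and $\Rad(\phi)=\PG(1,K)$.
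\end{lemma}

\begin{proof}
We may assume that $(1,0)$ lies in the radical of $\Tr\circ B_\phi$. Then
$\Tr(a(x+x^q)+by^q+cy)=0$ for all $x,y$, which means that $a\in K$ and $b=c^q$.

If $a\ne0$, then $\phi=a(x+cy/a)^{q+1}+d'y^{q+1}$ for some $d'$. Every scalar is a $(q+1)$th power, so $\phi$ is equivalent to $y^{q+1}$ or to $x^{q+1}+y^{q+1}$. The latter is equivalent to $f$. If $a=c=0$, then $\phi=dy^{q+1}$. If $a=0$ and $c\ne0$, then rescaling $y$ gives $xy^q+x^qy+d'y^{q+1}$. The substitution $x\mapsto x+ty$ adds $t+t^q$ to $d'$, so we may assume that $d'\in K$. Either $d'=0$, or the substitution $x\mapsto d'x$ gives $d'f$.

For $\phi=\varepsilon_1(xy^q+x^qy)+\varepsilon_2y^{q+1}$ with $\varepsilon_i\in\F_2$, the value of $\Tr\circ B_\phi$ at $(x_0,y_0),(x,y)$ is
\[
\Tr\Bigl((\varepsilon_1x+\varepsilon_2y)(y_0^q+y_0^{q^2})+\varepsilon_1y(x_0^q+x_0^{q^2})\Bigr).
\]
This gives the stated radicals. Replacing $\phi$ by $\la^{q+1}\phi$ multiplies the radical by $\la^{-1}$, which gives $\Rad(\phi)$.
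\end{proof}

In particular, the additive map $\phi\mapsto\Tr\circ B_\phi$ is injective. We call a form \emph{split} if it is equivalent to $xy^q+x^qy$, and a \emph{butterfly form} if it is equivalent to $f$. The butterfly forms are the sums $\ell_1^{q+1}+\ell_2^{q+1}$ with independent $L$-linear functionals $\ell_1,\ell_2$. The \emph{pencil} of $F_{\al,\be}$ is the space $\Pi_{\al,\be}=Lf+Lg$. Its \emph{members} are its nonzero elements, taken up to scalars.

\begin{lemma}\label{lem-pencil}
Let $F=F_{\al,\be}$ be $\Fq$-APN.
\begin{itemize}
\item[$(1)$] No member of $\Pi_{\al,\be}$ is equivalent to $y^{q+1}$.
\item[$(2)$] Exactly $q^2-q+1$ members are split or butterfly forms.
\item[$(3)$] At least $(q-1)^2$ members are butterfly forms.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For every $v\ne0$, the map $B_F(v,\cdot)$ has rank $5$ over $K$. If $\ell^{q+1}$ were a member, this rank would be at most $3$ for $v\in\ker\ell$.

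(2) The $K$-linear functionals on $V$ are the maps $(z_1,z_2)\mapsto\Tr(b_1z_1+b_2z_2)$. Up to a factor in $K^*$, exactly one nonzero functional annihilates the image of $B_F(v,\cdot)$. Hence every point of $\PG(1,L)$ lies in $\Rad(\phi)$ for exactly one member $\phi$. By Part~(1) and Lemma~\ref{lem-forms}, each nonempty $\Rad(\phi)$ has $q+1$ points. So there are $(q^3+1)/(q+1)$ such members.

(3) The members other than $f$ are $g+\mu f$ with $\mu\in L$. By Part~(2), it suffices to show that at most $q$ of them are split. For $X,Y\in L^2$, put $\langle X,Y\rangle=X_1Y_2+X_2Y_1$, and apply $q$th powers coordinatewise. A split form can be written as $\langle xX+yY,\,x^qX^q+y^qY^q\rangle$, so its coefficients are
\[
a=\langle X,X^q\rangle,\quad b=\langle X,Y^q\rangle,\quad
c=\langle Y,X^q\rangle,\quad d=\langle Y,Y^q\rangle.
\]
Put $E=\langle X^q,Y^q\rangle$. The Pl\"ucker relation gives
\[
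\langle U,X^q\rangle\langle Y^q,W\rangle+\langle U,Y^q\rangle\langle X^q,W\rangle=E\langle U,W\rangle
\]
for all $U,W\in L^2$. Taking $(U,W)=(X,X^{q^2})$, $(X,Y^{q^2})$ and $(Y,X^{q^2})$, we obtain
\[
ac^q+ba^q=Ea^{q^2},\qquad ad^q+b^{q+1}=Ec^{q^2},\qquad c^{q+1}+da^q=Eb^{q^2}.
\]
For $g+\mu f$ we have $(a,b,c,d)=(\al,1+\mu,\mu,\be+\mu)$. As $b+c=1$, the sum of the last two equations determines $E$. The first equation then becomes
\[
\al\mu^q+\al^q(1+\mu)=\al^{q^2}\bigl(\al(\be+\mu)^q+\al^q(\be+\mu)+1+\mu+\mu^q\bigr).
\]
Here $\al\ne0$ by Theorem~\ref{thm-PQS}. After collecting terms, the coefficient of $\mu^q$ is
\[
\al^{q^2+1}\bigl(1+\al^{-1}+\al^{-q^2}\bigr).
\]
It is nonzero, because the expression in parentheses has trace $1$. So $\mu$ satisfies a polynomial equation of degree $q$.
\end{proof}

Two butterfly forms are enough to apply the open butterfly construction of~\cite{PUB}.

\begin{theorem}\label{thm-perm}
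Let $q\ge4$. Every $\Fq$-APN map $F_{\al,\be}$ is CCZ-equivalent to a permutation. This permutation has differential spectrum $\{0,q\}$, and the Walsh coefficients of its nonzero components lie in $\{0,\pm q^3,\pm q^4\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-pencil}(3), the pencil has a basis
\[
\phi_1=\ell_1^{q+1}+\ell_2^{q+1},\qquad \phi_2=\ell_3^{q+1}+\ell_4^{q+1}
\]
of butterfly forms. After exchanging $\ell_1$ and $\ell_2$ if necessary, $\ell_2$ and $\ell_4$ are independent. The values of $\phi_1$ and $\ell_2$ determine that of $\ell_1$, so $G_1=(\phi_1,\ell_2)$ is a permutation of $V$. Likewise, $G_2=(\phi_2,\ell_4)$ is a permutation. An invertible $L$-linear map of $V\times V$ sends $(v,F_{\al,\be}(v))$ to $(G_1(v),G_2(v))$ for all $v$. Hence $F_{\al,\be}$ is CCZ-equivalent to $G_2\circ G_1^{-1}$.

The differential spectrum follows from Proposition~\ref{prop-count}. By Lemmas~\ref{lem-forms} and~\ref{lem-pencil}(1), the polar form of each nonzero component of $F_{\al,\be}$ has a radical of size $1$ or $q^2$. Its nonzero Walsh coefficients therefore have absolute value $q^3$ or $q^4$. CCZ-equivalence preserves these absolute values.
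\end{proof}

\subsection{An explicit permutation}

\begin{theorem}\label{thm-explicit}
Let $q\ge4$. There exists $\al\in L_0$ such that $e=S(\al)$ satisfies $e\ne0$ and $\tr(e+1)=1$. For any such $\al$, define
\[
G(u,x)=\Bigl(\al x^{q+1}+xy^q+\frac{\al}{e}\,y^{q+1},\;\;\al^{3q^2}x+\al^2y\Bigr),
\quad\text{where } y=x+(u+x^{q+1})^{1/(q+1)}.
\]
Then $G$ is a permutation of $L^2$, and it is CCZ-equivalent to the $\Fq$-APN map $F_{\al,\al/e}$.
\end{theorem}

\begin{proof}
By \eqref{eqn-S}, the polar form of $S$ on $L_0$ is $\Tr(uv)$, which is nondegenerate there. So $S$ is nonzero on $L_0$. Since $S(\kappa\al)=\kappa^2S(\al)$ for $\kappa\in K$, it takes every value in $K$. There are $q/2\ge2$ values $e$ with $\tr(e+1)=1$, so one of them is nonzero.

For $\be=\al/e$, Theorem~\ref{thm-PQS} gives $(h_2,h_1,h_0)=(e,1,1+1/e)$. Thus $\tr(h_0h_2/h_1^2)=\tr(e+1)=1$, and $F_{\al,\al/e}$ is $\Fq$-APN.

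Put $c=\al^{q^2+q+1}$. The conjugates of $\al$ are the roots of $T^3+eT+c$. Hence each $z\in\{\al^{q+1},\al^{q^2+1}\}$, being $c$ divided by a root, satisfies $z^3+ez^2=c^2$. Let
\[
\ell=e\al^{2q^2}x+\al^3y,\qquad \ell'=\al^{3q^2}x+\al^2y.
\]
Their determinant is $c^2\ne0$. In $\ell^{q+1}+e\,\ell'^{\,q+1}$, the coefficients of $x^{q+1}$ and $y^{q+1}$ are $ec^2$ and $c^2$. The coefficient of $x^qy$ is $e\al^5+e\al^5=0$, and that of $xy^q$ is $e\al^{2q+2q^2}(\al^q+\al^{q^2})=ec^2/\al$. Therefore
\[
\ell^{q+1}+e\,\ell'^{\,q+1}=\frac{ec^2}{\al}\,g,
\]
and $g$ is a butterfly form. Since $x$ and $\ell'$ are independent, the proof of Theorem~\ref{thm-perm} applies with $G_1=(f,x)$ and $G_2=(g,\ell')$. The map $G$ is $G_2\circ G_1^{-1}$.
\end{proof}

For example, let $q=4$ and $\F_4=\F_2(\zeta)$. A root $\al$ of the irreducible polynomial $T^3+\zeta T+1$ satisfies the hypotheses with $e=\zeta$. Then $G$ is a permutation of $\F_2^{12}$ with differential spectrum $\{0,4\}$.

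\section{Counting inequivalent permutations via partial quadruple systems}\label{sec5}

We use \cite[Theorem~II.1]{LMPPRS}: if
\begin{equation}\label{eqn-CCZ}
(v,F(v))\longmapsto\bigl(A_{11}v+A_{12}F(v)+c_1,\;A_{21}v+A_{22}F(v)+c_2\bigr)
\end{equation}
is a CCZ-equivalence from $F$ to $F'$, then its first coordinate maps $\VB_{n,F}$ bijectively onto $\VB_{n,F'}$. For $q\ge4$, this forces the first coordinate to be semi-affine. We then apply a Sylow argument, of the kind used for biprojective APN functions by G\"olo\u glu and K\"olsch~\cite{GK}.

If $A$ is an $L$-semilinear permutation of $V$ with field automorphism $\tau$, and $\phi$ is a form, then $A^*\phi=\tau^{-1}\circ\phi\circ A$ is again a form.

\begin{lemma}\label{lem-equiv}
Let $q\ge4$, and let $F=F_{\al,\be}$ and $F'=F_{\al',\be'}$ be CCZ-equivalent $\Fq$-APN maps. Then $A^*\Pi_{\al',\be'}=\Pi_{\al,\be}$ for some $L$-semilinear permutation $A$ of $V$.
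\end{lemma}

\begin{proof}
Since $q\ge4$, Proposition~\ref{prop-count} shows that the affine $K$-line through two points is the union of the vanishing flats containing both. So the first coordinate of \eqref{eqn-CCZ} is a collineation of the affine space $K^6$. By the fundamental theorem of affine geometry, it is $v\mapsto Av+c$ for a $K$-semilinear permutation $A$. Taking second derivatives in
\[
F'(Av+c)=A_{21}v+A_{22}F(v)+c_2
\]
gives $B_{F'}(Aa,Ab)=A_{22}B_F(a,b)$.

Let $\Omega=\{\tr\circ\Tr\circ B_\phi\mid\phi\in\Pi_{\al,\be}\}$ be the space of polar forms of the components of $F$, and define $\Omega'$ in the same way. The map $\phi\mapsto\tr\circ\Tr\circ B_\phi$ is injective on forms, so both spaces have $q^6$ elements. Hence $A$ pulls $\Omega'$ back onto $\Omega$. Let $\Gamma$ and $\Gamma'$ be the stabilizers of $\Omega$ and $\Omega'$ in $\GL_6(K)$. Both contain $L^*$, and $A^{-1}\Gamma'A=\Gamma$.

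The number $q^2+q+1$ exceeds $3$ and is not divisible by $9$, so it has a prime divisor $r\ne3$. The order of $q$ modulo $r$ is $3$. Let $R$ be the Sylow $r$-subgroup of $L^*$, and note that $K[R]=L$. The Sylow $r$-subgroups of $\GL_6(K)$ have order $|R|^2$. They are conjugate to the diagonal group $R\times R$, and so are abelian.

We claim that $R$ is a Sylow subgroup of $\Gamma$. Let $D$ lie in a Sylow $r$-subgroup of $\Gamma$ containing $R$. Then $D$ commutes with $R$, so $D\in\GL_2(L)$. As $r$ is odd and does not divide $q^3+1$, the map $D$ is diagonalizable over $L$, with eigenvalues in $R$. Suppose that $D\notin R$. After multiplying by an element of $R$ and changing coordinates, we have $D=\operatorname{diag}(1,\la)$ with $1\ne\la\in R$. The monomials $x^{q+1},xy^q,x^qy,y^{q+1}$ are eigenvectors of $D^*$ with eigenvalues $1,\la^q,\la,\la^{q+1}$. These are distinct because $r\nmid q(q^2-1)$. Since $D$ preserves $\Omega$, it preserves the pencil, which is therefore spanned by two of the monomials. By Lemma~\ref{lem-pencil}(1), they are $xy^q$ and $x^qy$. Then $F$ vanishes on a three-dimensional $K$-subspace, a contradiction. This proves the claim.

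Now $A^{-1}RA$ and $R$ are conjugate in $\Gamma$. Replacing $A$ by $AC$ for a suitable $C\in\Gamma$, we may assume that $A$ normalizes $R$. It also normalizes the scalars $K$, and hence $K[R]=L$. So $A$ is $L$-semilinear. It still pulls $\Omega'$ back onto $\Omega$, and injectivity gives $A^*\Pi_{\al',\be'}=\Pi_{\al,\be}$.
\end{proof}

\begin{theorem}\label{thm-classes}
For $q\ge4$, the $\Fq$-APN maps $F_{\al,\be}$ fall into at least
\[
\frac{q(q+1)(q-1)^3}{6s(q^2-q+1)}>\frac{(q-1)^3}{6s}
\]
CCZ-classes. Each of these classes contains a permutation.
\end{theorem}

\begin{proof}
We first find the stabilizer of the member $f$ in $\mathrm{P\Gamma L}_2(L)$. The $3s$ field automorphisms fix $f$. An element of $\PGL_2(L)$ that fixes this member preserves $\Rad(f)=\PG(1,K)$, so it lies in $\PGL_2(K)$. For $a,b,c,d\in K$ with $ad+bc\ne0$,
\[
f(ax+by,\,cx+dy)=(ad+bc)(xy^q+x^qy)+(cx+dy)^{q+1}.
\]
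This is a multiple of $f$ exactly when $c=0$ and $a=d$. So the stabilizer has order $3sq$.

Fix an $\Fq$-APN map $F_{\al,\be}$, and let $F_{\al',\be'}$ be CCZ-equivalent to it. Take $A$ as in Lemma~\ref{lem-equiv}. Then $A^*f$ is one of at most $q^2-q+1$ butterfly members of $\Pi_{\al,\be}$. Hence there are at most $3sq(q^2-q+1)$ possibilities for $A$ modulo scalars. The map $A$ determines $\Pi_{\al',\be'}$. This pencil determines $(\al',\be')$, because it contains exactly one form whose coefficients at $xy^q$ and $x^qy$ are $1$ and $0$. So each class contains at most $3sq(q^2-q+1)$ of the maps counted in Corollary~\ref{cor-half}, which gives the bound. The last assertion is Theorem~\ref{thm-perm}.
\end{proof}

Theorem~\ref{thm-main} follows from Proposition~\ref{prop-small} and Theorems~\ref{thm-explicit} and~\ref{thm-classes}, together with~\cite{BDMW} for $q=2$.

\section{Concluding remarks}\label{sec6}

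For every binary field $\Fq$, six is the least even dimension in which an $\Fq$-APN map is CCZ-equivalent to a permutation. The proof also shows what is special about this dimension. The multiplicative group of an extension of odd degree $k\ge3$ is transitive on its two-dimensional subspaces only for $k=3$. In that case, the vanishing planes of a butterfly are controlled by one quadratic equation, and it suffices that this equation have no root. The following questions remain.

\begin{itemize}
\item[$(1)$] For some $q$ and some even $m\ge8$, is an $\Fq$-APN map on $\Fq^m$ CCZ-equivalent to a permutation? For $q=2$ this is the quadratic case of the big APN problem. Larger $q$ may be more accessible to geometric methods.
\item[$(2)$] Is every $\Fq$-APN map on $\Fq^6$ whose CCZ-class contains a permutation equivalent to some $F_{\al,\be}$?
\item[$(3)$] Proposition~\ref{prop-small} concerns the CCZ-classes of quadratic maps over $\Fq$. Is there any permutation of $\Fq^2$ or $\Fq^4$ with differential spectrum $\{0,q\}$?
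\end{itemize}

\end{document}
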